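# The norm of triangular truncation: an exact extremal formula and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The norm of triangular truncation on $n\times n$ matrices is $\frac1\pi\log n+O(1)$. The same number is the optimal error of the Gaussian matrix mechanism for private continual counting. Its additive term was known to lie asymptotically between $0.701$ and $0.846$. We prove that this term converges to $0.70189\ldots$ and find the next two terms. We also close the corresponding gap for mean squared error and give an explicit factorization that attains the optimal constant. The proof uses Jacobi matrices to turn the norm into an extremal problem for one real polynomial.

## 1. The problem and the results

Let $T=T_n$ be the $n\times n$ matrix with $T_{ij}=1$ for $i\ge j$ and $T_{ij}=0$ otherwise. Write $\operatorname{row}(L)$ and $\operatorname{col}(R)$ for the largest Euclidean norm of a row of $L$ and of a column of $R$. Define
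$$\gamma_2(T)=\min_{T=LR}\operatorname{row}(L)\operatorname{col}(R),\qquad \gamma_F(T)=\min_{T=LR}\frac{\|L\|_F}{\sqrt n}\operatorname{col}(R).$$
Clearly $\gamma_F\le\gamma_2$. In differential privacy, these are the optimal worst-coordinate and average root-mean-square errors of the Gaussian matrix mechanism for prefix sums [HKU].

The Grothendieck–Haagerup theorem and duality (see [LSS, Theorem 9]) give
$$\gamma_2(T)=\max_{\|A\|\le1}\|T\circ A\|=\max_{\|u\|=\|v\|=1}\|D_uTD_v\|_*. \tag{1}$$
Here $\circ$ is the entrywise product, $D_u=\operatorname{diag}(u)$, and $\|\cdot\|_*$ is the nuclear norm. Thus $\gamma_2(T)$ is the norm of triangular truncation.

With $\gamma_E$ denoting Euler's constant, put
$$\Lambda=\frac1\pi\Big(\log\frac{16n}{\pi}+\gamma_E\Big)=\frac{\log n}{\pi}+0.70189\ldots$$

### Previous results

Kwapień and Pełczyński [KP] proved that $\gamma_2(T)$ has order $\log n$. Angelos, Cowen and Narayan [ACN] found the leading coefficient $1/\pi$. Mathias [M] determined $\gamma_2(T)$ to within $1/2$. Matoušek, Nikolov and Talwar [MNT] used the lower bound $\|T\|_*/n$.

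The best bounds I know are those of Henzinger, Kalinin and Upadhyay [HKU]. They show that both norms are at least $\Lambda+o(1)$, and that
$$\gamma_2(T)\le\frac{\log n}{\pi}+0.846+o(1),\qquad \gamma_F(T)\le\frac{\log n}{\pi}+0.748+o(1).$$
This leaves both additive constants undetermined. Later work such as [BH] treats different costs, in which columns are measured in $\ell^1$.

### New results

**Theorem 1.** As $n\to\infty$,
$$\gamma_2(T_n)=\Lambda+\frac1{8\Lambda}+\frac{7\zeta(3)}{4\pi^3\Lambda^2}+O(\Lambda^{-3}),\qquad \gamma_F(T_n)=\Lambda+\frac1{8\Lambda}+O(\Lambda^{-2}).$$

The proof rests on an exact formula. Put $N=2n-1$. Let $\mathcal P_n$ be the set of odd real polynomials $B$ of degree $N$ such that $B'(0)=1$ and $1-B^2$ has only real zeros. List the positive zeros of $1-B^2$, with multiplicity, as $\xi_1\le\dots\le\xi_N$. Set
$$S(B)=\frac1{\xi_1}+\frac1{\xi_3}+\dots+\frac1{\xi_N}.$$

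**Theorem 2.** For every $n\ge1$, $\ \gamma_2(T_n)=\sup_{B\in\mathcal P_n}S(B)$.

**Theorem 3.** There is an explicit factorization $T_n=LR$ with
$$\operatorname{row}(L)\operatorname{col}(R)\le\Lambda+O\Big(\frac{\log\Lambda}{\Lambda}\Big).$$
Each factor can be applied to a vector in $O(n\log n)$ arithmetic operations.

So a single factorization attains the optimal additive constant for both norms. All implied constants below are absolute.

### Method and credit

Brevig, Perfekt and Pushnitski [BPP] analyse a kernel built from $\max(i,j)$ by factoring its inverse into bidiagonal matrices, which shows that the inverse is a Jacobi matrix. That idea is our starting point. For $M=D_uTD_v$, the matrix
$$(M^{\mathsf T}M)_{ij}=v_iv_j\sum_{l\ge\max(i,j)}u_l^2$$
is a kernel of this kind for every choice of weights in (1). We can therefore optimize over spectra instead of weights.

Lemma 4 is a variant of Krein's principle that the symmetric string has the least mass for a given spectrum (see [GK]). Section 4 uses the quasimomentum of Marchenko and Ostrovskii [MO]. Lemma 5(c) adapts a gap identity of Kargaev and Korotyaev [KK]. Diagonal rescaling, which enters Theorem 3, is also used in [HKU].

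## 2. The exact formula

### The shape of $B$

Let $B\in\mathcal P_n$. By Rolle's theorem, $B'$ has only real zeros.

A nonconstant real-rooted polynomial $P$ satisfies $(P'/P)'<0$. Hence $PP''<0$ at any real point where $P'=0\ne P$. Applying this to $B\pm1$ shows that $|B|\ge1$ and $BB''<0$ at every critical point of $B$.

So $B$ crosses $[-1,1]$ exactly $N$ times, and $B-c$ is real-rooted for every $c\in[-1,1]$. Put $\mu_k=\xi_{2k-1}$ for $k\le n$, $\nu_k=\xi_{2k}$ for $k<n$, and $\nu_n=\infty$. Then $B(\mu_k)=(-1)^{k-1}$. The set $\{x>0:|B(x)|>1\}$ is the union of the *gaps* $(\mu_k,\nu_k)$, some of which may be empty.

### Eliminating the weights

For $\sigma_1>\dots>\sigma_n>0$, define
$$E(\sigma)=\sum_{k=1}^n\sigma_k\prod_{l\ne k}\big|1-\sigma_l^2/\sigma_k^2\big|^{-1}.$$

**Lemma 4.** If $u,v$ have positive entries, then the singular values $\sigma_k$ of $M=D_uTD_v$ are distinct and $E(\sigma)\le\|u\|\|v\|$. Every sequence $\sigma_1>\dots>\sigma_n>0$ arises from positive vectors $u,v$ for which equality holds.

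*Proof.* The matrix $T^{-1}$ is bidiagonal. Let
$$J=\begin{pmatrix}0&M^{\mathsf T}\\M&0\end{pmatrix}^{-1},\qquad w=(v_1,u_1,\dots,v_n,u_n).$$
After the two sets of coordinates are interleaved, $J$ is tridiagonal with zero diagonal. Its off-diagonal entries are $c_r=(-1)^{r-1}/(w_rw_{r+1})$. In particular, its eigenvalues $\pm1/\sigma_k$ are simple.

Let $x_k,y_k$ be unit singular vectors with $Mx_k=\sigma_ky_k$. The unit eigenvector of $J$ for $1/\sigma_k$ is $(x_k,y_k)/\sqrt2$. By Cramer's rule, the $(1,2n)$ entry of $(z-J)^{-1}$ is
$$\frac{\prod_r c_r}{\prod_l(z^2-\sigma_l^{-2})}.$$
Since $\prod_r w_r=\det M=\prod_l\sigma_l$, we have $|\prod_r c_r|=v_1u_n\prod_l\sigma_l^{-2}$. Taking the residue at $1/\sigma_k$ gives
$$|x_k(1)y_k(n)|=\frac{v_1u_n}{\sigma_k}\prod_{l\ne k}|1-\sigma_l^2/\sigma_k^2|^{-1}.$$
The last row and first column of $M$ give $u_n\langle v,x_k\rangle=\sigma_ky_k(n)$ and $v_1\langle u,y_k\rangle=\sigma_kx_k(1)$. Therefore
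$$E(\sigma)=\sum_k|\langle v,x_k\rangle\langle u,y_k\rangle|\le\|u\|\|v\|. \tag{2}$$

For the converse we use a classical theorem [H, BG]. Any $2n$ distinct reals form the spectrum of exactly one real symmetric tridiagonal matrix that has positive off-diagonal entries and is also symmetric about its antidiagonal.

Apply this to $\{\pm1/\sigma_k\}$. Negating the diagonal negates the spectrum, so uniqueness forces the diagonal to vanish. Working outward from the middle, write the off-diagonal entries as $1/(w_rw_{r+1})$ with $w_r=w_{2n+1-r}>0$. The signs of these entries do not affect the spectrum, so the corresponding $M$ has singular values $\sigma_k$.

Let $\Pi$ reverse the coordinates of $\mathbb R^n$. Then $u=\Pi v$ and $\Pi M$ is symmetric, so $y_k=\pm\Pi x_k$. Hence $|\langle u,y_k\rangle|=|\langle v,x_k\rangle|$, and (2) is an equality. ∎

### Proof of Theorem 2

Given $\sigma$, let $B_\sigma$ be the polynomial of degree at most $N$ with $B_\sigma(\pm1/\sigma_k)=\pm(-1)^{k-1}$. It is odd and alternates between $1$ and $-1$ at $N+1$ points. So it has degree $N$, and $B_\sigma-c$ is real-rooted for $|c|<1$. By continuity the same holds for $c=\pm1$. Lagrange interpolation of $B_\sigma(z)/z$ in the variable $z^2$ gives
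$$B_\sigma'(0)=\sum_k(-1)^{k-1}\sigma_k\prod_{l\ne k}(1-\sigma_l^2/\sigma_k^2)^{-1}=E(\sigma).$$

In (1) it suffices to take the supremum over positive unit vectors. For these, $E=E(\sigma)\le1$. The polynomial $B(z)=B_\sigma(z/E)$ lies in $\mathcal P_n$. It alternates between $1$ and $-1$ at the increasing points $E/\sigma_k$, so $\mu_k\le E/\sigma_k$. Hence $\sum_k\sigma_k\le S(B)$.

Conversely, given $B\in\mathcal P_n$, put $\sigma_k=1/\mu_k$. Then $B_\sigma=B$, so $E(\sigma)=1$. Lemma 4 supplies $u,v$ with $\|u\|\|v\|=1$ and $\|D_uTD_v\|_*=S(B)$. ∎

## 3. The lower bound for $\gamma_2$

Put $m_k=(k-\frac12)\pi$. Then
$$\sum_{k\ge1}m_k^{-2}=\frac12,\qquad \beta:=\sum_{k\ge1}m_k^{-3}=\frac{7\zeta(3)}{\pi^3}.$$
For $0\le h\le1$, consider the rescaled Chebyshev polynomial
$$B(z)=\frac1{\cos h}\sin\Big(N\arcsin\frac{z\cos h}{N}\Big).$$
The positive zeros of $1-B^2$ are $\mu_k=\frac N{\cos h}\sin\frac{m_k-h}N$ for $k\le n$ and $\nu_k=\frac N{\cos h}\sin\frac{m_k+h}N$ for $k<n$. Thus $B\in\mathcal P_n$, and
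$$\gamma_2(T)\ge\cos h\sum_{k=1}^n\frac1{N\sin((m_k-h)/N)}.$$

The function $\csc x-1/x$ is smooth on $[0,\pi/2]$, with integral $\log(4/\pi)$. Also $\sum_{k\le n}1/m_k=\frac1\pi(\log 4n+\gamma_E)+O(1/n)$. Therefore
$$\begin{aligned}\sum_{k=1}^n\frac1{N\sin((m_k-h)/N)}&=\sum_{k=1}^n\frac1{m_k-h}+\frac1\pi\log\frac4\pi+O(1/n)\\&=\Lambda+\frac h2+\beta h^2+O(h^3+1/n).\end{aligned} \tag{3}$$
Taking $h=1/(2\Lambda)$ gives
$$\gamma_2(T)\ge\Lambda+\frac1{8\Lambda}+\frac{\beta}{4\Lambda^2}-O(\Lambda^{-3}). \tag{4}$$

## 4. Trace formulas and the cost of a gap

Fix $B\in\mathcal P_n$. For $t>0$, define $\theta(t)>0$ by $B(it)=i\sinh\theta(t)$. Since $1-B(z)^2=\prod_j(1-z^2/\xi_j^2)$, we have
$$\sum_j\xi_j^{-2}=1,\qquad \Phi(t):=\log\cosh\theta(t)=\frac12\sum_j\log\Big(1+\frac{t^2}{\xi_j^2}\Big). \tag{5}$$
In particular every $\xi_j\ge1$. Using $\int_0^\infty t^{-2}\log(1+t^2/\xi^2)\,dt=\pi/\xi$, we obtain
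$$S(B)=\frac1\pi\int_0^\infty\frac{\Phi(t)}{t^2}\,dt+\sum_{k=1}^n\varepsilon_k,\qquad \varepsilon_k=\frac12\Big(\frac1{\mu_k}-\frac1{\nu_k}\Big). \tag{6}$$
Opening a gap increases the sum in (6). The next lemma will show how much it decreases the integral.

**Lemma 5.** There is a probability measure $\omega$ on $(0,\infty)$ such that the following hold.

(a) We have
$$\delta(t):=1-\frac{\theta(t)}t=\int\frac{t^2}{x^2+t^2}\,d\omega(x).$$
In particular, $\delta$ is increasing, $\theta(t)\le t$ and $\theta'(t)\le1$.

(b) The function $t\mapsto\frac Nt\sinh\frac{\theta(t)}N$ is nonincreasing.

(c) For $k<n$,
$$\omega((\mu_k,\nu_k))\ge d_k\,\omega((\nu_k,\infty)),\qquad d_k:=\frac{(\sqrt{\nu_k}-\sqrt{\mu_k})^2}{\sqrt{\mu_k\nu_k}}.$$

*Proof.* Let
$$G(z)=\log\big|B(z)+\sqrt{B(z)^2-1}\big|=\frac1\pi\int_0^\pi\log|2B(z)-2\cos\alpha|\,d\alpha,$$
with the root chosen so that $G\ge0$. The function $G$ is even and continuous on $\mathbb C$. It vanishes on $B^{-1}([-1,1])\subset\mathbb R$ and is positive and harmonic elsewhere. It grows logarithmically, and $G(it)=\theta(t)$.

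(a) The Poisson formula gives
$$\theta(t)=\frac{2t}\pi\int_0^\infty\frac{G(x)}{x^2+t^2}\,dx.$$
Take $d\omega=\frac2\pi G(x)x^{-2}dx$. Its mass is $\lim_{t\to0}\theta(t)/t=B'(0)=1$, and (a) follows.

(b) Each $B-\cos\alpha$ has $N$ real zeros. Hence, in the upper half-plane, $G=\operatorname{Re}g$ with
$$g(z)=C+\int\log(z-x)\,d\tau(x),$$
where $C$ is real and $\tau$ is an even positive measure of mass $N$ on $\mathbb R$. We have $0<\operatorname{Im}g<N\pi$ and $\operatorname{Im}g(it)=N\pi/2$. Therefore
$$H=\operatorname{Im}\cosh(g/N)=\sinh(G/N)\sin(\operatorname{Im}g/N)$$
is positive and harmonic, with $H(it)=\sinh(\theta(t)/N)$. By the Herglotz representation, $H(it)/t$ is nonincreasing.

(c) Assume the gap $(\mu,\nu)=(\mu_k,\nu_k)$ is nonempty, and fix $x$ in it. The function $G$ is positive and harmonic on $\mathbb C\setminus((-\infty,\mu]\cup[\nu,\infty))$. The harmonic measure of this domain at $x$ has density
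$$\frac{\sqrt{(x-\mu)(\nu-x)}}{\pi|s-x|\sqrt{(s-\mu)(s-\nu)}},\qquad s\in\mathbb R\setminus[\mu,\nu].$$
This is the arcsine law in the variable $1/(s-x)$.

The value $G(x)$ is at least the integral of $G$ against this density. Keep only $|s|>\nu$ and pair $s$ with $-s$. For $s>\nu$, the AM–GM inequality gives
$$\frac1{(s-x)\sqrt{(s-\mu)(s-\nu)}}+\frac1{(s+x)\sqrt{(s+\mu)(s+\nu)}}\ge\frac2{s^2}.$$
Thus $G(x)\ge\omega((\nu,\infty))\sqrt{(x-\mu)(\nu-x)}$. Integrating over the gap proves (c), because
$$\frac2\pi\int_\mu^\nu\frac{\sqrt{(x-\mu)(\nu-x)}}{x^2}\,dx=\frac{\mu+\nu}{\sqrt{\mu\nu}}-2=d_k.\qquad∎$$

For $k<n$, put $s_k=\frac12(\mu_k^{-2}+\nu_k^{-2})$. The power mean inequalities and (5) give
$$\varepsilon_k^2=\frac{d_k}{\sqrt{\mu_k\nu_k}}\Big(\frac{\mu_k^{-1/2}+\nu_k^{-1/2}}2\Big)^2\le d_ks_k,\qquad \sum_{k<n}s_k\le\frac12. \tag{7}$$

## 5. The upper bound for $\gamma_2$

Let $n$ be large and let $B\in\mathcal P_n$. We may assume $S(B)\ge\Lambda$. Put
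$$X=N^{1/2},\qquad Y=N^{1/4},\qquad \eta=\delta(X).$$

### Step 1: the integral in (6)

Let $c=\frac NX\sinh\frac{\theta(X)}N$. Then $c=1-\eta+O(1/N)$. By Lemma 5(b), $0<c\le1$, and for $t\ge X$,
$$\Phi(t)\le\theta(t)\le N\operatorname{arsinh}(ct/N).$$
Set $a=cX/N$. Using $c(1-\log c)\le1$, we get
$$\int_X^\infty\frac{\Phi(t)}{t^2}dt\le c\Big(\frac{\operatorname{arsinh}a}{a}+\operatorname{arsinh}\frac1a\Big)\le1+(1-\eta)\log\frac{2N}X+O(1/X).$$

For $t\le X$ we have $(1-\eta)t\le\theta(t)\le t$. Convexity of $\log\cosh$ and concavity of $\tanh$ give
$$\log\cosh t-\Phi(t)\ge(t-\theta(t))\tanh\theta(t)\ge(1-\eta)\,t\,\delta(t)\tanh t.$$
Integration by parts gives
$$\int_0^X\frac{\log\cosh t}{t^2}\,dt=-1+\int_0^X\frac{\tanh t}t\,dt+O(1/X).$$
A second integration by parts, with the classical value $\int_0^\infty\log t\,\operatorname{sech}^2t\,dt=\log\frac\pi4-\gamma_E$, shows that
$$\frac1\pi\int_0^X\frac{\tanh t}t\,dt+\frac1\pi\log\frac{2N}X=\Lambda+O(1/N). \tag{8}$$
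Inserting these estimates in (6) yields
$$S(B)\le\Lambda+\sum_{k=1}^n\varepsilon_k-\frac{1-\eta}\pi\int_0^X\delta(t)\frac{\tanh t}t\,dt-\frac\eta\pi\log\frac{2N}X+O(1/X). \tag{9}$$

### Step 2: $\eta=O(\Lambda^{-2})$

Since $S(B)\ge\Lambda$ and $\frac1\pi\log(2N/X)\ge\Lambda/3$, inequality (9) implies
$$\frac{\eta\Lambda}3\le\sum_k\varepsilon_k+O(1/X). \tag{10}$$
The gaps are disjoint, so $\sum_k\varepsilon_k\le1/(2\mu_1)\le1/2$. Hence $\eta=O(1/\Lambda)$.

We claim that some $\xi_j$ lies in $(Y^{1/2},Y)$. Write this interval as $(Z^2,Z^4)$ and suppose that it contains no $\xi_j$. We have
$$\log(1+Z^6/\xi^2)\le\begin{cases}(1+3\log Z)\log(1+Z^4/\xi^2),&\xi\le Z^2,\\ 2Z^{-2}\log(1+Z^8/\xi^2),&\xi\ge Z^4.\end{cases}$$
By (5) and $\Phi(t)\le t$, it follows that $\Phi(Z^3)\le3(1+\log Z)Z^2$. But $\Phi(Z^3)\ge(1-\eta)Z^3-\log2$. This is a contradiction for large $n$, which proves the claim.

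Call $k$ *low* if $\nu_k\le Y$, and write $\sum'$ for a sum over low $k$. By the claim, every other $k$ has $\mu_k>Y^{1/2}$. Hence (7) gives
$$\sum_k\varepsilon_k\le{\sum}'\sqrt{d_ks_k}+O(N^{-1/8}). \tag{11}$$

By Lemma 5(a), $\omega((0,X])\le2\eta$. Lemma 5(c) then gives
$$\omega((\mu_k,\nu_k))\ge(1-2\eta)d_k\quad\text{for low }k,\qquad {\sum}'d_k\le3\eta. \tag{12}$$
Now (7), (10)–(12) and Cauchy–Schwarz give $\eta\Lambda/3\le\sqrt{3\eta/2}+O(N^{-1/8})$. Therefore $\eta=O(\Lambda^{-2})$.

For low $k$ it follows that $d_k=O(\Lambda^{-2})$, and so
$$\nu_k/\mu_k=1+O(1/\Lambda),\qquad s_k=(1+O(1/\Lambda))\,\nu_k^{-2}. \tag{13}$$

### Step 3: optimizing each gap

Define
$$\lambda(x)=\frac1\pi\int_0^\infty\frac{x^2}{x^2+t^2}\,\frac{\tanh t}t\,dt.$$
The function $\lambda$ is increasing, and $\lambda(x)/x^2$ is decreasing. For $x\ge1$ we have $\lambda(x)\le\frac1\pi\log x+1$. In particular $\lambda(Y)\le\Lambda/3$.

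By Lemma 5(a), the two subtracted terms in (9) total at least $(1-\eta)\int W\,d\omega$, where
$$W(x)=\frac1\pi\int_0^X\frac{t^2}{x^2+t^2}\,\frac{\tanh t}t\,dt+\frac{X^2}{x^2+X^2}\cdot\frac1\pi\log\frac{2N}X\ \ge0.$$
For $x\le Y$, equation (8) gives $W(x)\ge\Lambda-\lambda(x)-O(\Lambda/X)$. Restrict $\int W\,d\omega$ to the low gaps and apply (11) and (12). For an absolute constant $C$,
$$S(B)\le\Lambda+{\sum}'\Big[\sqrt{d_ks_k}-(1-C\Lambda^{-2})\big(\Lambda-\lambda(\nu_k)\big)d_k\Big]+O(N^{-1/8}).$$

Now use $\sqrt{ds}-Ad\le s/(4A)$ for $A>0$, and expand $1/(\Lambda-\lambda(\nu_k))$. This gives
$$S(B)\le\Lambda+\frac{\sum's_k}{4\Lambda}+\frac{\sum's_k\lambda(\nu_k)}{4\Lambda^2}+O\Big(\frac{1+\sum's_k\lambda(\nu_k)^2}{\Lambda^3}\Big). \tag{14}$$

### Step 4: the three sums in (14)

The first sum is at most $1/2$ by (7).

For the second, (5) and Lemma 5(a) give
$$\sum_j\frac{t}{\xi_j^2+t^2}=\Phi'(t)=\theta'(t)\tanh\theta(t)\le\tanh t.$$
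Since $\lambda(x)/x^2$ decreases and $\mu_k\le\nu_k$,
$${\sum}'\frac{\lambda(\nu_k)}{\nu_k^2}\le\frac12\sum_j\frac{\lambda(\xi_j)}{\xi_j^2}=\frac1{2\pi}\int_0^\infty\frac{\Phi'(t)\tanh t}{t^2}\,dt\le\frac1{2\pi}\int_0^\infty\frac{\tanh^2t}{t^2}\,dt=\beta.$$
The last integral is evaluated by summing the residues $2/(im_k^3)$ at the poles $im_k$. By (13), the second sum is at most $\beta+O(1/\Lambda)$.

For the third, (5) gives $\#\{j:\xi_j\le x\}\le2\Phi(x)/\log2\le3x$. Since every $\xi_j\ge1$, it follows that $\sum_j\lambda(\xi_j)^2/\xi_j^2=O(1)$. By (13), the third sum is $O(1)$.

Thus, uniformly over $\mathcal P_n$,
$$S(B)\le\Lambda+\frac1{8\Lambda}+\frac\beta{4\Lambda^2}+O(\Lambda^{-3}).$$
Together with Theorem 2 and (4), this proves the formula for $\gamma_2$ in Theorem 1. ∎

## 6. The norm $\gamma_F$

Since $\gamma_F\le\gamma_2$, only a lower bound remains. Put $\phi_k=(2k-1)\pi/(2n+1)$. The singular value decomposition $T=U\Sigma V^{\mathsf T}$ is given by the standard orthogonal sine and cosine matrices:
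$$U_{ik}=\frac{2\sin(i\phi_k)}{\sqrt{2n+1}},\qquad V_{jk}=\frac{2\cos((j-\frac12)\phi_k)}{\sqrt{2n+1}},\qquad \Sigma_{kk}=\frac1{2\sin(\phi_k/2)}.$$
Let $\alpha_k=\Sigma_{kk}/(n+\frac12)$ and $f(r)=\sum_{k=1}^n\alpha_k\cos(r\phi_k)$. Then $f(2n+1-r)=-f(r)$, and
$$a_i:=(U\Sigma U^{\mathsf T})_{ii}=f(0)-f(2i),\qquad b_j:=(V\Sigma V^{\mathsf T})_{jj}=f(0)+f(2j-1). \tag{15}$$
Formula (3), with $h=0$ and $n+1$ in place of $n$, gives $f(0)=\Lambda+O(1/n)$.

For any factorization $T=LR$,
$$\|b\|^2=\operatorname{tr}(VU^{\mathsf T}TD_b)\le\|TD_b\|_*\le\|L\|_F\|RD_b\|_F\le\|L\|_F\operatorname{col}(R)\,\|b\|.$$
Hence $\gamma_F(T)^2\ge\|b\|^2/n$.

We can compute $\|b\|$ exactly. The identity $\sum_jb_j=\operatorname{tr}\Sigma$ gives $\sum_jf(2j-1)=f(0)/2$. The symmetry of $f$ and the orthogonality of the cosines give
$$f(0)^2+2\sum_{j=1}^nf(2j-1)^2=\sum_{r=0}^{2n}f(r)^2=\Big(n+\frac12\Big)\sum_k\alpha_k^2.$$
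Also $\|T\|_F^2=n(n+1)/2$, so $\sum_k\alpha_k^2=2n(n+1)/(2n+1)^2$. Therefore
$$\gamma_F(T)^2\ge\frac{\|b\|^2}{n}=\frac{2n+1}{2n}f(0)^2+\frac{n+1}{2(2n+1)}\ge f(0)^2+\frac14.$$
It follows that $\gamma_F(T)\ge\Lambda+\frac1{8\Lambda}-O(\Lambda^{-3})$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

Put $p=\lceil n/\Lambda\rceil$ and $n'=n+2p$. Use the notation of Section 6 for $T_{n'}$, with $\Lambda$ still referring to $n$. Identify $T_n$ with the block of $T_{n'}$ indexed by $I=\{p+1,\dots,p+n\}$. Now $f(0)=\Lambda+O(1/\Lambda)$.

**Estimates.** For $0\le r\le2n'$, let $y_r=(r+\frac12)\pi/(2n'+1)$. The identity $\sum_{k=1}^{n'}\sin((2k-1)y)=\sin^2(n'y)/\sin y$ gives
$$f(r)-f(r+1)=\frac{\csc y_r-(-1)^r}{2n'+1}.$$
Consequently,
$$0\le f(r)-f(r+1)\le\frac1{\frac12+\min(r,\,2n'-r)}.$$
Since $f(n')=-f(n'+1)$, summing these differences gives $|f(r)|=O(\log\Lambda)$ for $2p<r\le2n'-2p$.

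By (15), the sequence $\rho_i=(a_i/b_i)^{1/4}$ is nondecreasing. For $i\in I$,
$$\rho_i=1+O\Big(\frac{\log\Lambda}\Lambda\Big),\qquad \sqrt{a_ib_i}\le\frac{a_i+b_i}2=\Lambda+O(1/\Lambda). \tag{16}$$

**The factors.** Let $\ell_i$ and $q_j$ be the rows of $U\Sigma^{1/2}$ and $V\Sigma^{1/2}$. Then
$$\langle\ell_i,q_j\rangle=\mathbf 1_{i\ge j},\qquad \|\ell_i\|^2=a_i,\qquad \|q_j\|^2=b_j.$$
For $i,j\in I$, define row $i$ of $L$ and column $j$ of $R$ by
$$L_i=\frac1{\rho_i}\Big(\ell_i,\ \big(\sqrt{\rho_{s+1}-\rho_s}\;\mathbf 1_{s<i}\big)_s\Big),\qquad R_j=\Big(\rho_jq_j,\ \big(\sqrt{\rho_{s+1}-\rho_s}\;\mathbf 1_{s\ge j}\big)_s\Big),$$
where $s$ runs over $p<s<p+n$.

If $i<j$, both parts of $\langle L_i,R_j\rangle$ vanish. If $i\ge j$, then
$$\langle L_i,R_j\rangle=\frac{\rho_j+(\rho_i-\rho_j)}{\rho_i}=1.$$
Thus $LR=T_n$.

The first parts of $L_i$ and $R_i$ both have squared norm $\sqrt{a_ib_i}$. The second parts have squared norm $O(\rho_{p+n}-\rho_{p+1})$. By (16), every row of $L$ and every column of $R$ has squared norm at most $\Lambda+O(\log\Lambda/\Lambda)$, which is the stated bound.

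Finally, both factors are composed of diagonal matrices, partial sums, and one discrete sine or cosine transform. The fast Fourier transform applies them in $O(n\log n)$ operations. ∎
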